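\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\X}{\mathbf{v}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}

\title{Exact Algorithms for the Nonclassical Method\\ and the Universality of its Determining Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm which, for any system of polynomial partial differential equations, produces determining conditions whose solutions are exactly its nonclassical symmetries. No rank hypothesis is needed, the order of the conditions does not exceed that of the system, and the running time is singly exponential. The Gr\"obner basis algorithm of Clarkson and Mansfield can lose symmetries, and is doubly exponential in the worst case.

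We then study the solutions of these conditions. It is decidable whether a system has a nonclassical symmetry that is not a multiple of a classical one. On the other hand, every system of polynomial PDEs is the determining system of a single semilinear evolution equation of order four. The decision problem is therefore EXPSPACE-hard, even for uniformly parabolic equations, and it becomes undecidable if the infinitesimals are required to be rational.
\end{abstract}

\section{Introduction}

Many of the known exact solutions of nonlinear partial differential equations (PDEs) come from reductions to equations in fewer variables. Lie's classical method obtains reductions from the symmetries of the equation, which satisfy linear determining equations \cite{Olver}. The nonclassical method of Bluman and Cole \cite{BC} asks only that a vector field preserve the equation together with its own invariant surface conditions. It yields further reductions, including those of the direct method of Clarkson and Kruskal \cite{CK,Olverb}, but its determining equations are nonlinear.

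Clarkson and Mansfield \cite{CM} gave an algorithm for generating these equations for polynomial systems. They eliminate derivatives using the invariant surface conditions, apply the prolonged vector field, and take normal forms with respect to a Gr\"obner basis of the reduced system. Related procedures are due to B\^{\i}l\u{a} and Niesen \cite{BN} and to Bruz\'on and Gandarias \cite{BG}. The foundations of the method, and the singular cases in which the reduced equation drops in order, were studied in \cite{ZTP,KPa,KPb,BKP}. In particular, Boyko, Kunzinger and Popovych \cite{BKP} compare the customary invariance criteria for a single equation and show that they agree under a maximal rank hypothesis. That hypothesis involves the unknown vector field, so in general it cannot be checked beforehand.

Clarkson and Mansfield later posed the problem of determining in advance which equations gain anything from the nonclassical method \cite{CMopen}. Chaolu and Bluman \cite{CB} gave a partial answer by means of characteristic sets, and further sufficient conditions appear in \cite{CTB}. A related question is how complicated the determining equations can be. In the known ``no-go'' cases they are equivalent to the original equation, either because the order drops or because the equation is linear or linearisable \cite{KPa,PP}.

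In \S2 we give an algorithm whose output is necessary and sufficient for every polynomial system, and whose cost is singly exponential (Theorem \ref{main}). We keep the first step of \cite{CM} and replace the Gr\"obner basis by a list of test polynomials, built from Canny's generalised characteristic polynomials \cite{Canny}. The point is that one list works for all vector fields, however degenerate. Examples show that inequations and exponential degrees cannot be avoided in the output. For a single equation the conditions are the minors of a small matrix, and they include the singular cases (Theorem \ref{scalar}).

Exactness alone could also be reached by parametric computation of radicals, at the cost of Gr\"obner bases (cf.\ \cite{Weis}). Invariance of algebraic sets has been studied by Ghorbal and Platzer \cite{GP}, who use iterated Lie derivatives, and by Simmons and Platzer \cite{SP}, who give a singly exponential test for certain real algebraic sets. Those works treat a given polynomial vector field. Here the field and the set both depend on unknown functions, and iteration would raise the order of the determining equations. Our bound concerns the worst case, and the general algorithm has not been implemented.

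In \S3 we combine Theorem \ref{main} with Seidenberg's elimination theory to decide whether a polynomial system has a complex analytic nonclassical symmetry that is not a multiple of a classical one (Theorem \ref{decide}). This answers the problem of \cite{CMopen} in that form. We then prove that the determining equations can be arbitrary (Theorem \ref{universal}). Hence no general criterion can be simpler than a test for the solvability of all polynomial PDEs.

\section{Exact Determining Equations for Symmetries}

\subsection{The Invariance Condition}

Let $\Sigma=\{f_1=0,\dots,f_r=0\}$, where the $f_i$ are polynomials with integer coefficients in $x_1,\dots,x_n$ ($n\ge2$), in $u_1,\dots,u_m$, and in the derivative terms $u_{j,\alpha}$ with $1\le|\alpha|\le N$. As in \cite{CM}, we regard $\Sigma$ as an algebraic system in the $N$th jet space. Any differential consequences that are to be used must be listed among the $f_i$; see \cite{KPb} for the effect of this choice. We write $\D_\alpha$ for total derivatives, and $\alpha+i$ for $\alpha$ with its $i$th entry raised by one.

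Consider a vector field
\[
\X=\sum_{i=1}^n\xi_i(x,u)\,\partial_{x_i}+\sum_{j=1}^m\phi_j(x,u)\,\partial_{u_j}
\]
whose infinitesimals are meromorphic on a domain $U\subset\C^{n+m}$, which we are free to shrink. An equation between such functions means an identity, and an inequation means that the identity fails. The invariant surface conditions and their consequences are
\[
\psi_j=\sum_i\xi_iu_{j,x_i}-\phi_j,\qquad
\Psi^*=\{\D_\alpha\psi_j=0 \mid 1\le j\le m,\ |\alpha|\le N-1\}.
\]
The prolongation $\pr\X$ acts by
\begin{equation}\label{prol}
\pr\X(u_{j,\alpha})=-\D_\alpha\psi_j+\sum_i\xi_iu_{j,\alpha+i},
\end{equation}
and it is always tangent to the manifold $\Psi^*$ \cite{CM,Olver}.

\begin{definition}
A field $\X$ with $\xi\ne0$ is a \emph{nonclassical symmetry} of $\Sigma$ if, over a dense open subset of $U$, the zero set of $\Sigma\cup\Psi^*$ has nonempty fibres and is invariant under the local flow of $\pr\X$. A field is a \emph{classical symmetry} if the zero set of $\Sigma$ is invariant in the same sense.
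\end{definition}

By (\ref{prol}), $\pr(\rho\X)=\rho\pr\X$ on $\Psi^*$ for any function $\rho(x,u)\neq0$. It therefore suffices to treat $n$ cases, where in \emph{Case $k$} we have $\xi_k=1$ and $\xi_i=0$ for $i>k$.

Fix $k$, and let $p=(p_1,\dots,p_M)$ be the derivative terms with $\alpha_k=0$. The equations $\Psi^*$ express all the other derivative terms as polynomials in $p$. Substituting these expressions is called \emph{reduction}, and $K_i$ denotes the reduced form of $f_i$. In the coordinates $(x,u,p)$ on $\Psi^*$, the field $\pr\X$ is the derivation $\delta$ which acts as $\X$ on functions of $(x,u)$ and satisfies
\begin{equation}\label{delta}
\delta u_{j,\alpha}=\D_\alpha\phi_j-\sum_{i<k}\ \sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}(\D_\beta\xi_i)\,u_{j,\alpha-\beta+i}\qquad(\alpha_k=0).
\end{equation}

Let $\F$ be an algebraic closure of the field of meromorphic functions on $U$. Then $\delta$ extends uniquely to $\F[p]$. Let $I=(K_1,\dots,K_r)\subset\F[p]$, and let $V\subset\F^M$ be its zero set. An ideal is \emph{stable} if $\delta$ maps it into itself.

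\begin{lemma}\label{alg}
The field $\X$ is a nonclassical symmetry if and only if $V\ne\emptyset$ and $\sqrt I$ is stable. Moreover, $\sqrt I$ is stable if and only if every minimal prime of $I$ is stable.
\end{lemma}

\begin{proof}
By elimination theory, a finite set of equations and inequations in $p$ with meromorphic coefficients is solvable over $\F$ if and only if it is solvable over $\C$ at a point of $U$, provided that point avoids a certain proper analytic subset. So the condition on the fibres says that $V\ne\emptyset$.

In characteristic zero, $\sqrt I$ has generators $g_i$ with meromorphic coefficients. If it is stable, then $\delta g_i=\sum_j A_{ij}g_j$, where the $A_{ij}$ may also be taken with meromorphic coefficients. The $g_i$ then satisfy a homogeneous linear system along each integral curve, so their zero set is invariant. Conversely, invariance makes $\delta g_i$ vanish on that zero set, and so $\delta g_i\in\sqrt I$ by the first paragraph.

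An intersection of stable ideals is stable. Suppose that $\sqrt I$ is stable and that $f$ lies in a minimal prime $\fp$. Choose $h\notin\fp$ lying in all the other minimal primes. Then $h\,\delta f+f\,\delta h=\delta(fh)\in\fp$, so $\delta f\in\fp$.
\end{proof}

Two tests are in common use: that all $\delta K_i$ lie in $I$, and that all $\delta K_i$ vanish on $V$. Both are correct when $I$ is radical. In general the first is too strict and the second is too weak.

\begin{example}
Take $\X=\partial_t$ and the evolution system
\[
u_t=(u_{xx}-u)^2,\qquad w_t=w_{xx}-w-t(u_{xx}-u).
\]
Here $V=\{u_{xx}=u,\ w_{xx}=w\}$. Thus $\X$ is a nonclassical symmetry, and it reduces the system to these two ordinary differential equations. However, $\delta K_2=\pm(u_{xx}-u)$ is not in $I$. A solution of the equations output by the algorithm in \cite[\S2.3]{CM} has all $\delta K_i\in I$. That algorithm therefore misses $\X$, whichever ordering is used.
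\end{example}

\begin{example}\label{false}
Take $\X=\partial_t$ and $u_t-(u_x-t)^2=0$. Then $K=-(u_x-t)^2$, and $\delta K$ vanishes on $V=\{u_x=t\}$. But $V$ is not invariant, and the equation has no $\X$-invariant solution.
\end{example}

We shall use two gradings of polynomials in the derivative terms. Give $u_{j,\alpha}$ \emph{weight} $|\alpha|$ and \emph{excess} $|\alpha|-1$, and give the elements of $\F$ weight and excess zero. The weight or excess of a polynomial is the largest among its monomials.

\begin{lemma}\label{grade}
Neither reduction nor $\delta$ raises the excess, and $\delta$ raises the weight by at most one.
\end{lemma}

\begin{proof}
For $\beta\ne0$ and a function $f(x,u)$, the polynomial $\D_\beta f$ has weight at most $|\beta|$ and excess at most $|\beta|-1$. The claims about $\delta$ follow from (\ref{delta}). Likewise, $\D_\alpha\psi_j=0$ expresses $u_{j,\alpha+k}$ by terms of excess at most $|\alpha|$.
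\end{proof}

\subsection{Bounds from Elimination Theory}

We use four published results about an algebraically closed field of characteristic zero.

\begin{itemize}
\item[(A)] If a set in $M$-space is defined by polynomials of degree at most $d$, then it has at most $d^M$ irreducible components. Any union of these components is the zero set of polynomials of degree at most $d^M$ \cite{Heintz}.

\item[(B)] If polynomials of degree at most $d$ in $M$ variables have no common zero, where $d\ge3$ and $M\ge2$, then $1$ is a combination of them with cofactors of degree at most $d^M$ \cite{Kollar}.

\item[(C)] For a matrix $A$, let $\tilde A=\left(\begin{smallmatrix}0&A\\A^{\mathsf T}&0\end{smallmatrix}\right)$ have order $h$, and let $y$ be an indeterminate. Then zero is an eigenvalue of $\operatorname{diag}(1,y,\dots,y^{h-1})\tilde A$ of algebraic multiplicity $h-2\operatorname{rank}A$ \cite{Mul}. Characteristic polynomials can be computed with polynomially many ring operations \cite{Berk}. Comparing ranks thus expresses the solvability of a linear system as an explicit Boolean combination of polynomial equations in its entries.

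\item[(D)] Consider a formula of length $L$ with one block of quantifiers and $v$ variables in all, built from $s$ integer polynomials of degree at most $d$, where $d\geq2$. It can be converted, in $L^{O(1)}(sd)^{v^{O(1)}}$ bit operations, to an equivalent disjunction of systems of equations and inequations in its free variables \cite{ChG,FGM}.
\end{itemize}

\subsection{The Algorithm for the exact determining conditions}

Let $\zeta$ be a list of indeterminates standing for $x$, $u$ and the derivatives of $\xi,\phi$ of orders $0$ to $N$. Let $\zeta'$ be the same list with the derivatives of order $N$ omitted. Then $K_i\in\Z[\zeta',p]$, and $\delta$ is a derivation from $\Z[\zeta',p]$ to $\Z[\zeta,p]$. Each field $\X$ gives a specialisation of $\zeta$ in $\F$, and this specialisation commutes with $\delta$. Let $d$ be the larger of $3$ and the maximum degree of the $K_i$ in $p$.

Two constructions are needed. First, let $q_1,\dots,q_c$ be some of the variables $p$, and let $Y$ be the others. Suppose that $g_1,\dots,g_c\in\Z[\zeta',p]$ have degree at most $d$ in $p$, and let $\omega$ be a new indeterminate. The quotient ring
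\begin{equation}\label{ring}
\Z[\zeta',Y,\omega][q]\big/\big(q_1^{d+1}-\omega g_1,\ \dots,\ q_c^{d+1}-\omega g_c\big)
\end{equation}
is free over $\Z[\zeta',Y,\omega]$, with basis the monomials $q^\gamma$ having all $\gamma_i\le d$. This is because the leading terms $q_i^{d+1}$ are monic and pairwise coprime. So multiplication by $q_j$ has a characteristic polynomial $\chi_j(T)$, whose formation commutes with every specialisation.

Second, for a finite set $\cG\subset\Z[\zeta',p]$, put
\[
d_1=1+d^M+\max_{G\in\cG}\deg_pG,\qquad e=d_1^{M+1}.
\]
For $G\in\cG$ and a point $a=(a_1,\dots,a_M)$, consider
\begin{equation}\label{loc}
HG^e=\sum_{i=1}^r\mu_iK_i,\qquad H(a)=1,
\end{equation}
where $H,\mu_1,\dots,\mu_r$ are unknown polynomials in $p$ of degree at most $ed_1$. This is a linear system for their coefficients, with entries in $\Z[\zeta',a]$.

\medskip
\noindent\textbf{Algorithm: Exact determining conditions}
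\begin{tabbing}
OUTPUT: \=\qquad\=\kill
INPUT: \>a system $\Sigma$ of order $N$, and $k\in\{1,\dots,n\}$\\
OUTPUT: \>a finite list $\mathit{DetSys}$ of systems of equations and inequations in $\zeta$\\[4pt]
$K_1,\dots,K_r:=$ the reduced forms of $f_1,\dots,f_r$;\quad $\cG:=\emptyset$\\
for each nonempty subset $\{q_1,\dots,q_c\}$ of $p$ and each $\lambda\in\{1,\dots,rd^M\}^c$\\
\>$g_i:=\sum_{l=1}^r\lambda_i^{\,l-1}K_l$\quad for $1\le i\le c$\\
\>for $j$ from $1$ to $c$\\
\>\>compute $\chi_j(T)=\sum_l\chi_{jl}(T)\,\omega^l$ from (\ref{ring})\\
\>\>adjoin to $\cG$ all nonzero polynomials $(\partial_T^{\,i}\chi_{jl})(q_j)$, $i,l\ge0$\\
for each $G\in\cG$\\
\>$\mathit{Loc}_G(a):=$ the condition given by (C) for (\ref{loc}) to be solvable\\
$\Phi_1:=\exists a\ \big[K(a)=0\big]$\\
$\Phi_2:=\forall a\ \bigwedge_{G\in\cG}\big[\big(K(a)=0\ \text{and}\ \mathit{Loc}_G(a)\big)\Rightarrow(\delta G)(a)=0\big]$\\
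$\mathit{DetSys}:=$ the result of eliminating $a$ from $\Phi_1$ and $\Phi_2$ by (D) and conjoining\\
end
\end{tabbing}

Here $K(a)=0$ means that all the $K_i$ vanish at $a$. We measure the input by the number
\[
\sigma=(n+m)\binom{n+m+N}{N}+r+\max_i\deg f_i+b,
\]
where $b$ is the greatest bit length of a coefficient. The first term counts the derivatives of the infinitesimals of order at most $N$.

\begin{theorem}\label{main}
For every polynomial system $\Sigma$, a field $\X$ in Case $k$ is a nonclassical symmetry if and only if its infinitesimals satisfy one of the systems in $\mathit{DetSys}$. These systems have order at most $N$, and they are computed in $2^{\sigma^{O(1)}}$ bit operations.
\end{theorem}

The idea is that, whatever $\X$ may be, $\cG$ contains equations of maximal rank for each component of $V$. The conditions $\mathit{Loc}_G$ select them, and Lie's criterion is applied to them instead of to the $K_i$.

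For comparison, suppose that $\Sigma$ consists of polynomials in $u_{1,x},\dots,u_{m,x}$ and that $t$-derivatives are being eliminated. Then $K_i=f_i$, so any polynomial ideal can arise in the Gr\"obner basis step of \cite{CM}. There are ideals with $\sigma$ polynomial in $m$ whose Gr\"obner bases have degree and cardinality doubly exponential in $m$ \cite{MM,Huynh}.

\begin{example}
In Example \ref{false} we have $M=1$ and $d=3$. At $\X=\partial_t$ the characteristic polynomial is $T^4+\omega(T-t)^2$. Hence $\cG$ contains a polynomial which specialises to $G=2(u_x-t)$. It vanishes on $V$ and $\delta G=-2$, so $\partial_t$ is correctly rejected.
\end{example}

\noindent\textbf{Proof of Correctness.}
Fix $\X$ and specialise $\zeta$ accordingly, so that the $K_i$ and the members of $\cG$ lie in $\F[p]$.

\begin{lemma}\label{list}
If $\fp$ is a minimal prime of $I$ of height $c\geq1$, then there are $G_1,\dots,G_c\in\cG\cap\fp$ which generate the maximal ideal of the local ring $\F[p]_\fp$.
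\end{lemma}

\begin{proof}
We first choose $\lambda_1,\dots,\lambda_c$ in turn, so that for each $i$ the minimal primes of $(g_1,\dots,g_i)$ contained in $\fp$ have height $i$. Suppose this is done for some $i<c$. By (A) there are at most $d^M$ such primes. None contains $I$, since each is strictly smaller than $\fp$. Each of them therefore contains $\sum_l\lambda^{l-1}K_l$ for at most $r-1$ values of $\lambda$. Some $\lambda_{i+1}\le rd^M$ avoids all these values, and Krull's height theorem completes the step. At $i=c$ we conclude that $\fp$ is minimal over $(g_1,\dots,g_c)$.

Choose $Y$ among the variables $p$ to be a transcendence basis of $\F[p]/\fp$, and let $q_1,\dots,q_c$ be the others. Then $\fp$ extends to a maximal ideal of $\F(Y)[q]$. Let $a\in\Omega^c$ be a zero of this ideal, where $\Omega$ is an algebraic closure of $\F(Y)$. A polynomial in $\F[p]$ lies in $\fp$ exactly when it vanishes at $q=a$, and $a$ is an isolated zero of $g_1,\dots,g_c$.

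Consider the equations $g_i=\epsilon q_i^{d+1}$, $1\le i\le c$, in the unknowns $(q,\epsilon)\in\Omega^{c+1}$. Let $W$ be a component of their zero set through $(a,0)$. It has dimension at least one. Since $a$ is isolated, $W$ is not contained in the hyperplane $\epsilon=0$.

Fix $j$, and let $l$ be the largest index for which $\chi_{jl}$ is nonzero after specialisation. It exists because $\chi_j$ is monic in $T$. By the Cayley--Hamilton theorem with $\omega=1/\epsilon$, the polynomial
\[
\sum_{i\le l}\chi_{ji}(q_j)\,\epsilon^{\,l-i}
\]
vanishes at the points of $W$ where $\epsilon\ne0$, and hence on all of $W$. Evaluating at $(a,0)$ gives $\chi_{jl}(a_j)=0$.

Let $\kappa$ be the multiplicity of this root, and put $G_j=(\partial_T^{\kappa-1}\chi_{jl})(q_j)$. Then $G_j\in\cG\cap\fp$, it involves only $Y$ and $q_j$, and $\partial G_j/\partial q_j\notin\fp$. So the matrix $(\partial G_j/\partial q_i)$ is invertible modulo $\fp$. It follows that $G_1,\dots,G_c$ are linearly independent modulo the square of the maximal ideal of $\F[p]_\fp$. This ring is regular of dimension $c$, so they generate its maximal ideal.
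\end{proof}

\begin{lemma}\label{local}
Let $a\in V$ and $G\in\cG$. Then $\mathit{Loc}_G(a)$ holds if and only if $G$ vanishes on every irreducible component of $V$ through $a$.
\end{lemma}

\begin{proof}
If (\ref{loc}) holds, then $H$ is not identically zero on a component through $a$, so $G$ vanishes on that component.

Conversely, (A) gives a polynomial $h$ of degree at most $d^M$ which has $h(a)=1$ and vanishes on the components not through $a$. Then $hG$ vanishes on $V$. With a new variable $y$, the polynomials $K_1,\dots,K_r$ and $1-yhG$ have degree at most $d_1$ and no common zero. By (B), $1$ is a combination of them with cofactors of degree at most $e$. If $G\ne0$, put $y=1/(hG)$ and multiply by $(hG)^e$. This gives (\ref{loc}) with $H=h^e$ and with the required degrees. If $G=0$, take $H=1$ and $\mu_i=0$.
\end{proof}

The formula $\Phi_1$ says that $V\ne\emptyset$. By Lemma \ref{alg}, we must show that $\Phi_2$ holds exactly when all minimal primes of $I$ are stable.

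Suppose they are stable, and let $a\in V$ satisfy $\mathit{Loc}_G(a)$. By Lemma \ref{local}, $G$ lies in the prime of a component through $a$. So does $\delta G$, and thus $(\delta G)(a)=0$.

Conversely, assume $\Phi_2$, and let $\fp$ be a minimal prime. The zero ideal is stable, so assume $\fp\ne0$ and take $G_1,\dots,G_c$ from Lemma \ref{list}. The points of the component defined by $\fp$ that lie on no other component are dense in it. At these points $\mathit{Loc}_{G_j}$ holds, so $\delta G_j$ vanishes. Hence $\delta G_j\in\fp$. The extension of $\delta$ to $\F[p]_\fp$ therefore preserves the maximal ideal, and $\fp$ is stable.

This proves exactness. The order is at most $N$ because only the indeterminates $\zeta$ occur.

It remains to bound the cost. Call a quantity \emph{moderate} if it is at most $2^{\sigma^{O(1)}}$. Every polynomial above has $O(\sigma)$ variables, so it has moderate size if its degree and coefficient lengths are moderate. The reduced form of $u_{j,\alpha}$ is obtained from $u_j$ by at most $N$ applications of the operators $\D_i$ ($i\ne k$) and $\delta-\sum_{i<k}\xi_i\D_i$. Each application raises the total degree by at most $N+2$. Hence the $K_i$ have degree $\sigma^{O(1)}$ and are found in moderate time.

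The main loop makes at most $2^M(rd^M)^M$ passes. Its matrices have order at most $(d+1)^M$. Their entries are found in at most $Md+1$ rounds of the substitutions $q_i^{d+1}\mapsto\omega g_i$, since each round lowers the degree in $q$ of the unreduced terms. Thus $\cG$ is computed in moderate time, and $d_1$ and $e$ are moderate. Each system (\ref{loc}) then has moderately many equations and unknowns, with entries of moderate size. By (C), the formulae $\Phi_1$ and $\Phi_2$ have moderate length and degree and are written down in moderate time. They have $O(\sigma)$ variables, so (D) completes the proof of Theorem \ref{main}.\hfill$\square$

\medskip
For a single equation there is a much shorter procedure, suitable for hand calculation.

\begin{theorem}\label{scalar}
Let $r=1$ and $K=K_1$. Form the matrix whose $m(n-1)+2$ columns are the coefficient vectors, with respect to the monomials in $p$, of
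\[
K,\qquad u_{j,x_i}K\quad(1\le j\le m,\ i\ne k),\qquad \delta K.
\]
Suppose that $K$ does not specialise to a nonzero function of $(x,u)$ alone, in which case $V$ would be empty. Then the following are equivalent: $\X$ is a nonclassical symmetry; $K$ divides $\delta K$; all minors of order $m(n-1)+2$ vanish.
\end{theorem}

\begin{proof}
If $K$ specialises to zero, all three statements hold. Otherwise we use Darboux's classical argument. Factorise $K=\kappa\prod_i h_i^{e_i}$ with $\kappa\in\F$ and the $h_i$ irreducible and pairwise coprime. Then
\[
\delta K/K=\delta\kappa/\kappa+\sum_ie_i\,\delta h_i/h_i
\]
is a polynomial exactly when each $h_i$ divides $\delta h_i$. By Lemma \ref{alg}, the first two statements are equivalent.

By Lemma \ref{grade}, a polynomial $\delta K/K$ has weight at most one. So $K$ divides $\delta K$ exactly when the last column is a combination of the others. Those columns are linearly independent because $K\ne0$, and the result follows.
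\end{proof}

\subsection{Examples}

\begin{example}[The nonlinear wave equation]
For $u_{xt}=f(u)$ and $\X=\partial_t+\xi\partial_x+\phi\partial_u$ we have
\[
K=-\xi u_{xx}-\xi_uu_x^2+(\phi_u-\xi_x)u_x+\phi_x-f .
\]
The four equations found in \cite[\S2.4]{CM} assume $\xi\ne0$. At $\xi=0$ they hold for every $\phi$, so that case needs separate treatment. The $3\times3$ minors of Theorem \ref{scalar} cover both cases. At $\xi=0$ only the rows for $1,u_x,u_x^2$ survive, and their determinant gives
\[
\phi_u\left\{(\phi_x-f)(\phi_{tu}+\phi\phi_{uu})-\phi_u(\phi_{xt}+\phi\phi_{xu}-\phi f')-\phi_u^2f\right\}=0 .
\]
\end{example}

\begin{example}[Inequations are necessary]
For the system $u_tu_x=0$, $w_x=tu_x$, take $\X=\partial_t+\epsilon\partial_u$ with $\epsilon$ constant. Then $I=(\epsilon u_x,\ w_x-tu_x)$ is prime, and it is stable exactly when $\epsilon\ne0$. A polynomial differential equation satisfied by these fields for all $\epsilon\ne0$ is also satisfied for $\epsilon=0$. So no finite list of systems of equations alone is exact.
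\end{example}

\begin{example}[Exponential degrees are necessary]
For $m\ge2$ consider
\[
u_{1,x}=u_{1,t},\qquad u_{j+1,x}=u_{j,x}^2\quad(1\le j<m),\qquad u_{m,x}=u_{2,t}.
\]
For constants $\kappa_1,\kappa_2$, the field $\partial_t+\kappa_1\partial_{u_1}+\kappa_2\partial_{u_2}$ is a nonclassical symmetry exactly when $\kappa_2=\kappa_1^{2^{m-1}}$. Polynomials of degree less than $2^{m-1}$ do not distinguish a generic point of this curve from a generic point of the plane. Any exact output therefore has degree at least $2^{m-1}$, while $\sigma=O(m^2)$.
\end{example}

\section{Solvability of the systems of determining equations}

\subsection{A Decision Procedure}

Call a nonclassical symmetry \emph{proper} if no multiple $\rho\X$ with $\rho(x,u)\ne0$ is a classical symmetry, even on a smaller domain.

We need two theorems of Seidenberg. The \emph{elimination theorem} \cite{Seia} applies to a finite system of partial differential polynomial equations and inequations. It computes a Boolean combination of equations in some of the unknowns, which holds exactly when the remaining unknowns can be found in a differential field extension. The \emph{embedding theorem} (\cite{Seib}; see \cite[Theorem 1]{PPR}) applies to a countably generated differential field of meromorphic functions on a domain. It says that any finitely generated differential extension embeds, over that field, in the meromorphic functions on a subdomain.

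\begin{theorem}\label{decide}
There is an algorithm which, given a polynomial system $\Sigma$ and $k$, returns finitely many systems of equations and inequations whose solutions are exactly the proper nonclassical symmetries in Case $k$. It also decides whether there are any.
\end{theorem}

\begin{proof}
Compute a Gr\"obner basis of the radical of the ideal generated by $\Sigma$ in the derivative terms over $\Q(x,u)$. It remains a Gr\"obner basis of the radical over $\F$. As in Lemma \ref{alg}, $\X$ is classical exactly when $\pr\X$ maps each basis element to a polynomial with normal form zero. This is a linear system $\Lambda(\xi,\phi)=0$ with coefficients in $\Q(x,u)$.

Eliminate $\rho$ from
\[
\Lambda(\rho\xi,\rho\phi)=0,\qquad\rho\ne0,
\]
and call the resulting condition $\Theta(\xi,\phi)$. Apply the embedding theorem to the differential field generated by $x,u,\xi,\phi$. It shows that $\Theta$ holds exactly when a meromorphic $\rho$ exists on some subdomain. The proper symmetries are therefore described by $\mathit{DetSys}$ together with the negation of $\Theta$.

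Finally, eliminate $\xi$ and $\phi$ as well. This decides whether there is a solution in a differential extension of $\Q(x,u)$. By the embedding theorem, that happens exactly when there is a meromorphic solution on some domain.
\end{proof}

Adjoining in turn the inequations $\partial\xi_i/\partial u_j\ne0$ to $\mathit{DetSys}$ decides in the same way whether all the normalised nonclassical symmetries are fibre-preserving. These are the ones that correspond to the direct method \cite{Olverb}. We claim no singly exponential bound for Theorem \ref{decide}, and we do not address whether the infinitesimals can be chosen real.

\subsection{An Equation with Prescribed Determining Equations}

Let $S$ be any system of polynomial PDEs with integer coefficients. Introduce new unknowns for the derivatives and partial products that occur. This puts $S$ in the form
\[
S_l(x,w,\partial w)=0,\qquad x=(x_1,\dots,x_n),\quad w=(w_1,\dots,w_m),
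\]
where each $S_l$ has order at most one and total degree at most two. The new unknowns are polynomials in $x$ and the derivatives of the old ones, so the solutions correspond one to one. The conversion takes polynomial time when exponents and orders are written in unary.

We encode $w$ by the single function $\eta=\sum_ay_aw_a(x)$, where $y_1,\dots,y_m$ are new variables. Let $T_1[\eta],\dots,T_L[\eta]$ be the expressions
\[
\eta_{y_ay_b},\qquad \eta-\sum_ay_a\eta_{y_a},\qquad S_l(x,\eta_{y_a},\eta_{x_iy_a}).
\]
They all vanish exactly when $\eta=\sum_ay_aw_a$ for a solution $w$ of $S$.

Now take one dependent variable $u$, and independent variables $s,t,x,y,z_1,\dots,z_4$, with $s$ as the time. Let $X_1,\dots,X_J$ be all of these variables except $t$, so that $J=n+m+5$. Put
\[
A=\sum_{j=1}^4u_{z_jz_j},\qquad B=\sum_{j=1}^4j\,u_{z_jz_j},
\]
\[
P(A,B)=A^{2J+2}+\sum_{i=1}^JX_i\,A^{2J+2-2i}B^{2i}+B^{2J+2},
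\]
and consider the semilinear evolution equation
\begin{equation}\label{univ}
u_s+\Delta^2u=P(A,B)+\sum_{j=1}^4u_{z_j}^2+z_1u_t+t\,u_{tz_1}+t\sum_{l=1}^Lz_1^{\,l+1}\,T_l[u_t].
\end{equation}
Here $\Delta$ is the Laplacian in $(t,z)$. If all components of all solutions of $S$ are harmonic, we also allow $\Delta$ to be the Laplacian in all the space variables $(t,x,y,z)$. With that choice (\ref{univ}) is uniformly parabolic.

\begin{theorem}\label{universal}
Up to multiplication by a function, the nonclassical symmetries of \eqref{univ} are exactly the fields
\begin{equation}\label{fields}
\X=\partial_t+\Big(\sum_{a=1}^my_aw_a(x)\Big)\partial_u,
\end{equation}
where $w$ is a solution of $S$. All of them are proper.
\end{theorem}

\begin{proof}
Let $E$ be the left side of (\ref{univ}) minus the right side. Take a nonclassical symmetry, in any Case, and let $K$ be the reduced form of $E$. By Theorem \ref{scalar}, $\delta K=\lambda K$ for a polynomial $\lambda$.

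\smallskip
\emph{Step 1: the field has no component along any $X_i$.}
Let $\bar A$ and $\bar B$ be the parts of excess one of the reduced forms of $A$ and $B$. They are linear forms in the second derivatives among $p$. Up to terms of excess zero, reduction imposes on second derivatives just the relations $\sum_l\xi_lu_{il}=0$, where the indices run over all the independent variables. So the reduced form of $\sum a_{il}u_{il}$, with $a_{il}$ symmetric, has no part of excess one only if $a_{il}=\xi_i\theta_l+\xi_l\theta_i$ for some $\theta$. Such a matrix has rank at most two. Every nontrivial combination of $A$ and $B$ has rank at least three. Hence $\bar A$ and $\bar B$ are linearly independent over $\F$.

The terms of $E$ other than $P$ have excess at most $4$, and $4<2J+2$. By Lemma \ref{grade}, the part of $K$ of highest excess is $-P(\bar A,\bar B)$, and $\lambda$ has excess zero. Take the terms of excess $2J+2$ in $\delta K=\lambda K$. Complete $\bar A,\bar B$ to a basis of the linear forms in the second derivatives, and set the other basis elements to zero. Dropping the bars, we obtain
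\[
\sum_{i=1}^J(\delta X_i)A^{2J+2-2i}B^{2i}+(c_1A+c_2B)P_A+(c_3A+c_4B)P_B=\lambda P,
\]
where $c_1,\dots,c_4$ have excess zero.

The terms containing $c_2$ and $c_3$ are odd in $B$ and all the others are even, so we may discard the former. The coefficients of $A^{2J+2}$ and $B^{2J+2}$ give $c_1=c_4=\lambda/(2J+2)$. By Euler's identity, $c_1AP_A+c_4BP_B=\lambda P$. Therefore $\delta X_i=0$ for every $i$, and $\X=\partial_t+\eta\,\partial_u$ for some function $\eta$.

\smallskip
\emph{Step 2: $\eta_u=0$ and $\lambda=0$.}
Now $\delta u_\alpha=\D_\alpha\eta$ for the derivatives not involving $t$. Thus $\delta A=\eta_uA$ and $\delta B=\eta_uB$ up to terms of excess zero, so that $\lambda=(2J+2)\eta_u$. On the other hand, the coefficient of $u_s$ is $1$ in $K$ and $\eta_u$ in $\delta K$, so that $\lambda=\eta_u$. Hence both vanish.

\smallskip
\emph{Step 3: the determining equations are $S$.}
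Since $\eta_u=0$, reduction replaces $u_t$ and its derivatives by $\eta$ and its partial derivatives. The condition $\delta K=0$ becomes
\begin{equation}\label{det}
\begin{split}
\eta_s+\Delta^2\eta={}&P_A\sum_j\eta_{z_jz_j}+P_B\sum_jj\,\eta_{z_jz_j}+2\sum_j\eta_{z_j}u_{z_j}\\
&+z_1\eta_t+\partial_t(t\eta_{z_1})+\sum_lz_1^{\,l+1}\,\partial_t\big(t\,T_l[\eta]\big).
\end{split}
\end{equation}
The coefficient of $u_{z_j}$ gives $\eta_{z_j}=0$. We may then separate powers of $z_1$, obtaining
\[
\eta_s+\Delta^2\eta=0,\qquad\eta_t=0,\qquad\partial_t\big(t\,T_l[\eta]\big)=0 .
\]
The last two conditions give $T_l[\eta]=0$. So $\eta=\sum_ay_aw_a(s,x)$, where $w$ solves $S$ for each $s$. For either permitted choice of $\Delta$ this implies $\Delta\eta=0$, and hence $\eta_s=0$. Conversely, every field (\ref{fields}) satisfies (\ref{det}), and so is a nonclassical symmetry.

\smallskip
\emph{Step 4: the fields \eqref{fields} are proper.}
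Put $\psi=u_t-\eta$ and $E_\alpha=\partial E/\partial u_\alpha$. For these fields $\pr\X(E)$ is the explicit derivative $\partial E/\partial t$. By (\ref{prol}), $R=\pr(\rho\X)(E)$ is given by
\begin{equation}\label{R}
R=-\rho\Big(u_{tz_1}+\sum_lz_1^{\,l+1}T_l[u_t]\Big)-\sum_\alpha E_\alpha\big\{\D_\alpha(\rho\psi)-\rho\,\D_\alpha\psi\big\}.
\end{equation}
Suppose that $\rho\X$ is classical. Since $E$ is monic and linear in $u_s$, it is irreducible and divides $R$. The coefficient of $u_s$ shows that $R=-\rho_u\psi E$. The terms of (\ref{R}) containing fourth derivatives of $u$ are
\[
-\rho_u\psi\,\Delta^2u-4\sum_i(\D_i\rho)\,\Delta u_{ti},
\]
where $i$ runs over the variables in $\Delta$. The first of these matches the corresponding term of $-\rho_u\psi E$, so the sum vanishes. The forms $\Delta u_{ti}$ are linearly independent, so each $\D_i\rho$ is zero. Thus $\rho$ depends at most on $(s,x,y)$, and $R=0$.

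No $E_\alpha$ and no $T_l[u_t]$ contains $u_{tz_1}$. The last sum in (\ref{R}) could therefore contain $u_{tz_1}$ only if $E$ contained a derivative of $u_{z_1}$ of positive order taken with respect to $s,x,y$ alone. It contains none. The coefficient of $u_{tz_1}$ in $R$ is thus $-\rho$, and so $\rho=0$.
\end{proof}

The theorem is unaffected by the choice of invariance test. The form $P$ has no repeated factor, because its discriminant is nonzero at $X=0$. By Step 1, the same holds for $K$ for every field $\X$. Hence $I$ is radical, and both tests of \S2.1 agree with our definition.

\subsection{Examples and Consequences}

\begin{example}
The Lorenz system
\[
w_1'=10(w_2-w_1),\qquad w_2'=28w_1-w_2-w_1w_3,\qquad 3w_3'=3w_1w_2-8w_3
\]
already has the required form. It gives an equation (\ref{univ}) in ten independent variables whose nonclassical symmetries are parametrised by the Lorenz trajectories. The Navier--Stokes equations arise as determining equations in the same way.

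For any $S$, the ansatz $u=t\eta+Z(s,x,y,z)$ reduces (\ref{univ}) to
\[
Z_s+\Delta^2Z=P+\sum_jZ_{z_j}^2+z_1\eta,
\]
with $P$ evaluated on $Z$. The order is still four, so these symmetries are regular in the sense of \cite{KPa,BKP}.
\end{example}

\begin{example}\label{real}
Every system $S$ gives a uniformly parabolic equation. Substitute $x'+\ii x''$ for $x$, $w'+\ii w''$ for $w$, and $\partial_{x'}$ for $\partial_x$. Let $S^{\mathbb R}$ consist of the formal real and imaginary parts of the resulting equations, together with the Cauchy--Riemann equations. It is again of first order and degree at most two, and its solutions are harmonic. So Theorem \ref{universal} applies to $S^{\mathbb R}$ with the full Laplacian.

The real analytic solutions of $S^{\mathbb R}$ are the holomorphic solutions of $S$. Its complex solutions are the pairs of solutions of $S$, namely $w'\pm\ii w''$ as functions of $x'\pm\ii x''$. Hence $S^{\mathbb R}$ has a solution, a rational solution, or a solution holomorphic at the origin exactly when $S$ does.
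\end{example}

\begin{corollary}
Consider the equations $u_s+\Delta^2u=F$, in any dimension, where $\Delta$ is the full spatial Laplacian and $F$ is an integer polynomial in the independent variables and the spatial derivatives of $u$ of order at most three.
\begin{enumerate}
\item[(i)] Local analytic solvability of arbitrary polynomial systems of PDEs reduces in polynomial time to the existence of a proper nonclassical symmetry of such an equation. The latter problem is decidable and EXPSPACE-hard.
\item[(ii)] The existence of a nonclassical symmetry with rational infinitesimals is undecidable.
\item[(iii)] The existence of one that is holomorphic at the origin, with $\xi(0)\ne0$, is undecidable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The form $P$ involves only four derivative terms, so its expansion has polynomial size. Thus (\ref{univ}) is constructed from $S^{\mathbb R}$ in polynomial time. Theorem \ref{universal} gives the reduction, and Theorem \ref{decide} gives decidability.

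Mayr and Meyer \cite{MM} proved that deciding whether $g\in\mathfrak a=(g_1,\dots,g_r)$, for integer polynomials in variables $\tau_1,\dots,\tau_n$, is EXPSPACE-hard. Let $S$ be
\[
g_i(\partial)w_1=0\quad(1\le i\le r),\qquad w_2\,g(\partial)w_1=1 .
\]
If $g\in\mathfrak a$, there is no solution. If $g\notin\mathfrak a$, Krull's intersection theorem gives a maximal ideal $\mathfrak m$ and an integer $h$ with $g\notin\mathfrak a+\mathfrak m^h$. Choose a linear functional $\ell$ on the finite-dimensional algebra $\C[\tau]/(\mathfrak a+\mathfrak m^h)$ with $\ell(g)\ne0$. Then $w_1=\ell(\exp(\tau\cdot x))$ and $w_2=1/g(\partial)w_1$ solve $S$ near the origin. Since EXPSPACE is closed under complement, hardness follows.

(ii) By Matiyasevich's theorem \cite{Mat}, it is undecidable whether an integer polynomial $g$ in $n$ variables has a zero in integers, and likewise in nonnegative integers. Let $S$ be the system in one independent variable
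\[
c_a'=0,\qquad xw_a'=c_aw_a,\qquad v_aw_a=1\quad(1\le a\le n),\qquad g(c_1,\dots,c_n)=0 .
\]
Each $w_a$ is a nonzero multiple of $x^{c_a}$. So $S$ has a rational solution exactly when $g$ has an integer zero. A multiple of (\ref{fields}) can have rational infinitesimals exactly when $w$ is rational, and Example \ref{real} completes the proof.

(iii) Following Denef and Lipshitz \cite{DL}, let $S$ be
\[
(1-x_1)\cdots(1-x_n)\;g(x_1\partial_{x_1},\dots,x_n\partial_{x_n})\,w=1 .
\]
A series $w=\sum_\gamma w_\gamma x^\gamma$ solves it exactly when $g(\gamma)w_\gamma=1$ for all $\gamma$. Such a series exists exactly when $g$ has no zero in nonnegative integers, and it then converges because $|w_\gamma|\le1$. A multiple of (\ref{fields}) can be holomorphic at the origin with $\xi(0)\neq0$ exactly when $w$ is holomorphic there. Example \ref{real} again applies.
\end{proof}

\end{document}
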